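\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[Totally geodesic checkerboard surfaces]{Totally geodesic checkerboard surfaces and the Ptolemy relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gan's theorem that a reduced alternating diagram of a hyperbolic link with both checkerboard surfaces totally geodesic projects to the graph of the octahedron, the cuboctahedron or the icosidodecahedron.
The proof uses the Ptolemy relation for ideal polygons and needs no polyhedra or rigidity theorems.
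It also applies to diagrams that are not assumed to be reduced or alternating.
\end{abstract}

\maketitle

\section{Introduction}
A link in $S^3$ is hyperbolic when its complement carries a complete hyperbolic metric of finite volume.
Menasco showed that this holds for all prime non-split alternating links other than torus links \cite{Men}.
A diagram of such a link spans two checkerboard surfaces, and it is natural to ask when these are totally geodesic.
Totally geodesic spanning surfaces were constructed by Adams and Schoenfeld \cite{AS} and by Adams et al.\ \cite{Aetal}.
The examples in \cite{Aetal} include three alternating links for which both checkerboard surfaces are totally geodesic.
Their projections are the graphs of the octahedron, the cuboctahedron and the icosidodecahedron.

Gan proved that there are no other alternating examples \cite[Theorem 3.16]{Gan}.
His proof excludes 2-gons by results of \cite{Aetal}, shows that the two surfaces are perpendicular, and realises the checkerboard polyhedra as convex ideal polyhedra.
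Rivin's rigidity theorem \cite{Riv} then makes every face regular, and a cross ratio formula of Aitchison and Reeves \cite{AR} shows that regions of the same colour have the same number of sides.
Kaplan-Kelly treats links in thickened surfaces along similar lines, with a rigidity theorem of Schlenker in place of Rivin's \cite{KK}.

In this article, we prove Gan's theorem (Theorem \ref{main}) without showing that the surfaces are perpendicular or that the faces are regular, and without the polyhedra.
The idea is to compare two regions that face each other across a crossing.
One look at a cusp shows that a region facing a triangle is a triangle, so all regions of one colour are triangles.
Euler's formula then provides a region of the other colour with at most five sides, and the Ptolemy relation shows that this number of sides also passes across crossings.
Apart from the straightening of arcs on a hyperbolic surface and other textbook facts, everything we use is proved below.
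One further argument handles arbitrary diagrams (Corollary \ref{any}).
In particular no hyperbolic knot has a projection with two totally geodesic checkerboard surfaces, which answers a question recorded in \cite[Section 1]{Gan}.

Several ingredients come from earlier work.
The plan of comparing opposite regions and applying Euler's formula is Gan's.
The constancy in Lemma \ref{cusp} was found by Gan for perpendicular surfaces and by Kaplan-Kelly for an arbitrary angle.
We derive it from the relation between edge labels of Thistlethwaite and Tsvietkova \cite[Section 3]{TT}, and \eqref{tri} is a real form of their Proposition 4.1.
The $\lambda$-lengths are Penner's \cite{Pen}, and the recurrence and pentagon identities in Proposition \ref{white} are familiar from Coxeter's frieze patterns \cite{Cox}.
What is new is the use of these tools in Lemma \ref{triangle} and Proposition \ref{white} to replace the rigidity argument.

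\subsection{Organization}
Section \ref{defs} fixes terminology and recalls two formulas for ideal polygons.
Section \ref{proofs} treats the cusps, the black regions and the white regions in turn, and deduces the theorem.
Its last subsection deals with arbitrary diagrams.

\section{Definitions}\label{defs}
Throughout, $L$ is a hyperbolic link, possibly a knot, with complement $M=\mathbb{H}^3/\Gamma$, and $D$ is a diagram of $L$ on $S^2$.
Since $L$ is non-split and non-trivial, the projection graph of $D$ is a connected 4-valent graph and its regions are discs.
We colour them black and white in checkerboard fashion.

\begin{Def}
A region with $n$ edges is an \emph{$n$-gon}.
Two regions are \emph{opposite} at a crossing if they occupy opposite quadrants there.
An edge is \emph{alternating} if it passes over at one end and under at the other, and $D$ is \emph{alternating} if all its edges are.
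\end{Def}

Since the graph is connected, any two regions of the same colour are joined by a chain of successively opposite regions.
A reduced diagram has no 1-gon, and this is the only property of reduced diagrams that we use.

\begin{Def}
The \emph{crossing arc} at a crossing is the vertical arc from the understrand to the overstrand.
Each region gives a disc whose boundary runs alternately along $L$ and along crossing arcs.
The black discs together form the \emph{checkerboard surface} $B\subset M$, and the white discs form $W\subset M$.
A surface in $M$ is \emph{totally geodesic} if it is properly isotopic to one whose preimage in $\mathbb{H}^3$ is a union of geodesic planes.
\end{Def}

\begin{Def}
Let a horocycle be chosen at each vertex of a convex ideal polygon.
The \emph{$\lambda$-length} between distinct vertices $p,q$ is $[p,q]=e^{\delta/2}>0$, where $\delta$ is the signed distance between their horocycles, negative when they overlap.
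We set $[p,p]=0$.
The \emph{corner} at a vertex is the length of the arc of its horocycle between the two sides that end there.
\end{Def}

\begin{Lemma}[Penner \cite{Pen}]\label{penner}
If $p,q,r$ are consecutive vertices, the corner at $q$ is
\begin{equation}\label{corner}
\frac{[p,r]}{[p,q][q,r]}.
\end{equation}
If $p,q,r,s$ are vertices in cyclic order, distinct except that $s=p$ is allowed, then
\begin{equation}\label{ptolemy}
[p,r][q,s]=[p,q][r,s]+[q,r][p,s].
\end{equation}
\end{Lemma}
\begin{proof}
In the upper half plane, put $q$ at $\infty$ with its horocycle at height $1$.
Let $d_x$ be the Euclidean diameter of the horocycle at any other vertex $x$.
Then $[x,q]=1/\sqrt{d_x}$ and $[x,y]=|x-y|/\sqrt{d_xd_y}$.
The corner at $q$ is $|p-r|$, which is \eqref{corner}.
Dividing $|p-r|=|r-s|+|s-p|$ by $\sqrt{d_pd_rd_s}$ gives \eqref{ptolemy}.
\end{proof}

\subsection{Straightening the regions}\label{straight}
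Suppose that $D$ has no 1-gon and that $B$ and $W$ are totally geodesic.
Each surface then has a complete hyperbolic metric, and its ends are cusps because their holonomy is parabolic.
The crossing arcs are essential in both surfaces: an inessential one would cut off a disc, and an outermost such disc would be a 1-gon.

Disjoint essential arcs in a cusped hyperbolic surface straighten to geodesics, which coincide if the arcs are parallel and are disjoint otherwise.
So each 2-gon collapses to a geodesic, and each $n$-gon with $n\geq3$ lifts to a convex ideal $n$-gon in a plane of $\mathbb{H}^3$.
The sides of this polygon correspond to the crossings of the region, and its ideal vertices to the edges.
The geodesic of a crossing arc depends only on its proper homotopy class in $M$, so it is the same for $B$ and $W$.

For each component of $L$, choose a $\Gamma$-invariant family of horospheres, one at each parabolic point belonging to that component.
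They need not be disjoint, so their size can be chosen freely for each component.
They supply horocycles for all our polygons.
Every crossing now has a $\lambda$-length, common to the regions around it.
In the absence of 2-gons, every edge of $D$ has a \emph{black corner} and a \emph{white corner}, measured in the two adjacent regions.

\section{Proofs of the main results}\label{proofs}
Until Section \ref{arbitrary} we assume that $D$ is reduced and alternating, and that $B$ and $W$ are totally geodesic.

\subsection{Corners are constant along components}
\begin{Lemma}\label{cusp}
The diagram $D$ has no 2-gon.
Edges on the same component of $L$ have the same black corner and the same white corner.
\end{Lemma}
\begin{proof}
Fix a component $K$, and place one of its horospheres at height $1$ in the upper half space.
The stabiliser of $\infty$ in $\Gamma$ acts on $\mathbb{C}$ by translations.
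Let $\mu,\beta,\omega\in\mathbb{C}$ be the translations given by the meridian of $K$ and by the boundary curves of $B$ and $W$ along $K$.
These boundary curves are longitudes, so $\mu$ lies in neither $\mathbb{R}\beta$ nor $\mathbb{R}\omega$.
A lift of $B$ with an end at $\infty$ straightens to a vertical plane invariant under $\beta$, which therefore stands over a line parallel to $\beta$.
The same holds for $W$ and $\omega$.

Let $e$ be an edge on $K$, with crossing arcs $\gamma,\gamma'$ at its ends.
The black and white discs along $e$ trace two paths from $\gamma$ to $\gamma'$ on a thin tube around $K$.
Since $e$ is alternating, one crossing arc meets the tube at the bottom and the other at the top.
The two paths pass round opposite sides of the tube, so they differ by a meridian.
Lift both paths starting from one lift of $\gamma$, with ends $\infty$ and $z$.
They finish on lifts of $\gamma'$ that join $\infty$ to $z+u$ and to $z+v$ respectively, where
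\begin{equation}\label{uv}
u\in\mathbb{R}\beta,\qquad v\in\mathbb{R}\omega,\qquad u-v=\pm\mu .
\end{equation}
As $\mu\notin\mathbb{R}\beta\cup\mathbb{R}\omega$, it follows that $u$ and $v$ are non-zero, and that $\beta,\omega$ is a basis of $\mathbb{C}$ over $\mathbb{R}$.

A 2-gon along $e$ would give $u=0$ or $v=0$, so there is none.
The black and white corners of $e$ are $|u|$ and $|v|$.
By \eqref{uv} these are the lengths of the two components of $\mu$ in the basis $\beta,\omega$, so they do not depend on $e$.
\end{proof}

\subsection{One surface consists of triangles}
\begin{Lemma}\label{triangle}
Every region opposite to a 3-gon is a 3-gon.
\end{Lemma}
\begin{proof}
Let $p,q,r,s$ be consecutive vertices of an ideal $n$-gon, and let $h,h'$ be the corners at $q,r$.
By \eqref{corner} and \eqref{ptolemy},
\[
hh'[q,r]^2=\frac{[p,r][q,s]}{[p,q][r,s]}=1+\frac{[q,r][p,s]}{[p,q][r,s]}.
\]
Since $[p,s]=0$ exactly when $n=3$, we obtain
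\begin{equation}\label{tri}
n=3\iff hh'[q,r]^2=1.
\end{equation}
Apply this to two opposite regions, with $qr$ the side given by their common crossing.
They share the $\lambda$-length $[q,r]$.
Each has one edge on the overstrand and one on the understrand, so by Lemma \ref{cusp} they also share the product $hh'$.
\end{proof}

\begin{Prop}\label{black}
After exchanging the colours if necessary, every black region is a 3-gon and some white region has at most five edges.
The horospheres can be chosen so that every crossing has $\lambda$-length $1$.
\end{Prop}
\begin{proof}
If there are $V$ crossings, there are $2V$ edges and, by Euler's formula, $V+2$ regions.
The average number of edges of a region is $4V/(V+2)<4$.
There are no 1-gons or 2-gons, so some region is a 3-gon, and we call its colour black.
By Lemma \ref{triangle}, all black regions are 3-gons.
Hence there are $2V/3$ black regions and $V/3+2$ white ones.
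The white regions have $2V$ edges in total, so one of them has fewer than six.

Resizing the horospheres of a component multiplies all its corners by any positive factor we like.
By Lemma \ref{cusp} we can therefore make every black corner equal to $1$.
Each crossing is a side of a black triangle, so its $\lambda$-length is then $1$ by \eqref{tri}.
\end{proof}

\subsection{The other surface}
Keep these colours and horospheres, and \emph{label} each edge of $D$ by its white corner.
By Lemma \ref{cusp}, the label does not change as we follow a strand through a crossing.

\begin{Prop}\label{white}
All white regions have the same number $n\in\{3,4,5\}$ of edges.
\end{Prop}
\begin{proof}
Let $n\leq5$ be the least number of edges of a white region.
It suffices to show that a region $F'$ opposite to a white $n$-gon $F$ is an $n$-gon.
By Lemma \ref{triangle}, we may assume that $n$ is $4$ or $5$.

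Let $a,b,c,d$ be the labels of four consecutive edges of $F$, with the given crossing between $b$ and $c$.
Choose the direction of reading so that $b\geq c$.
The two black regions at this crossing are triangles.
One is bounded by the strands $a,b,c$, and the other by the strands $b,c,d$.
Hence $F'$ has four consecutive edges labelled $a,c,b,d$; see Figure \ref{bowtie}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!35] (0,0)--(-1.5,1)--(-1.5,-1)--cycle;
\fill[gray!35] (0,0)--(1.5,1)--(1.5,-1)--cycle;
\draw[thick] (-1.5,-2)--(-1.5,2);
\draw[thick] (1.5,-2)--(1.5,2);
\draw[thick] (-2.1,1.4)--(2.1,-1.4);
\draw[thick] (-2.1,-1.4)--(2.1,1.4);
\node at (0,1.5) {$F$};
\node at (0,-1.5) {$F'$};
\node at (-1.3,1.6) {$a$};
\node at (-0.65,0.72) {$b$};
\node at (0.65,0.72) {$c$};
\node at (1.3,1.6) {$d$};
\node at (-1.3,-1.6) {$a$};
\node at (-0.65,-0.72) {$c$};
\node at (0.65,-0.72) {$b$};
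\node at (1.3,-1.6) {$d$};
\end{tikzpicture}
\caption{Passing to the opposite white region exchanges $b$ and $c$.}
\label{bowtie}
\end{figure}

Number the vertices $p_k$ of the ideal polygon of $F$ cyclically, so that the corners at $p_1,p_2,p_3,p_4$ are $a,b,c,d$.
Put $\ell_k=[p_0,p_k]$, so that $\ell_n=0$.
All sides have $\lambda$-length $1$, so by \eqref{corner} the corner at $p_k$ is $x_k=[p_{k-1},p_{k+1}]$.
In particular $\ell_1=1$ and $\ell_2=a$.
For $2\leq k<n$, applying \eqref{ptolemy} to $p_0,p_{k-1},p_k,p_{k+1}$ gives $\ell_{k+1}=x_k\ell_k-\ell_{k-1}$.
Thus
\[
\ell_3=ab-1,\qquad \ell_4=abc-a-c,\qquad \ell_5=abcd-ab-cd-ad+1,
\]
where the last formula applies when $n=5$.

Define $\ell'_k$ in the same way for $F'$.
Since $F'$ has at least $n$ edges, $\ell'_n$ is given by the same formula as $\ell_n$ with $b$ and $c$ exchanged.
Moreover $\ell'_n>0$ unless $F'$ is an $n$-gon.
So it is enough to show that $\ell'_n\leq0$.

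If $n=4$, then $\ell'_4=\ell'_4-\ell_4=c-b\leq0$.

If $n=5$, then $\ell'_5=\ell'_5-\ell_5=(a-d)(b-c)$.
Here $p_0=p_5$, so $ab-1=[p_0,p_3]=[p_3,p_5]=d$, and symmetrically $cd-1=a$.
If $a>d$, we would have $b=(1+d)/a<(1+a)/d=c$, contrary to our choice.
Hence $a\leq d$ and $\ell'_5\leq0$.
\end{proof}

\subsection{The three links}
\begin{Th}[Gan]\label{main}
Let $D$ be a reduced alternating diagram of a hyperbolic link $L$ whose two checkerboard surfaces are totally geodesic.
Then the projection of $D$ is the graph of the octahedron, the cuboctahedron or the icosidodecahedron.
So up to mirror image $L$ is one of three links, and none of them is a knot.
\end{Th}
\begin{proof}
By Propositions \ref{black} and \ref{white}, the regions around every crossing have $3,n,3,n$ edges, for one fixed $n\in\{3,4,5\}$.
Radial projection of the octahedron, the cuboctahedron or the icosidodecahedron, respectively, gives a tiling $T$ of the unit sphere by regular polygons in the same pattern.

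Give each region of $D$ the shape of the corresponding tile.
The edge lengths agree and the angles at each crossing add up to $2\pi$.
We obtain a metric of curvature $1$ on $S^2$, and hence an isometry to the unit sphere, which we may choose to carry one black region onto a tile.
If a region is carried onto a tile, so are its neighbours, because a regular polygon is determined by its shape, one edge, and the side of that edge on which it lies.
Hence the projection of $D$ is carried onto the graph of $T$.

A connected projection underlies exactly two alternating diagrams, and they are mirror images.
The graph of $T$ is a union of $3$, $4$ or $6$ great circles, so $L$ has $3$, $4$ or $6$ components.
\end{proof}

\begin{Rem}
Conversely, both checkerboard surfaces of each of these diagrams are totally geodesic \cite[Example 2.5]{Aetal}.
\end{Rem}

\subsection{Arbitrary diagrams}\label{arbitrary}
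\begin{Cor}\label{any}
Let $D$ be any diagram of a hyperbolic link $L$.
If both checkerboard surfaces of $D$ are totally geodesic, then $D$ is alternating and has one of the three projections in Theorem \ref{main}.
In particular, $L$ is not a knot.
\end{Cor}
\begin{proof}
The proof above applies once we know that $D$ has no 1-gon and is alternating.

Suppose there is a 1-gon, say black, with crossing arc $\gamma$.
Its disc homotopes $\gamma$ into a cusp, so the two ends of a lift of $\gamma$ coincide.
But the same white region lies on both sides of $\gamma$, so $\gamma$ does not separate $W$.
It is therefore essential in $W$ and straightens to a geodesic, a contradiction.
Hence there is no 1-gon, and Section \ref{straight} applies.

Every component $K$ has an alternating edge.
Otherwise it would pass over at all its crossings, or under at all of them, and $L$ would be split or trivial.
Applying \eqref{uv} to this edge shows that the translations $\beta,\omega$ of $K$ are independent over $\mathbb{R}$.

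Now let $e$ be a non-alternating edge on $K$.
The two crossing arcs at its ends both meet the tube at the top, or both at the bottom, so the two paths in the proof of Lemma \ref{cusp} are homotopic on the tube.
Thus $u=v\in\mathbb{R}\beta\cap\mathbb{R}\omega=\{0\}$.
An ideal polygon with at least three sides has non-zero corners, so both regions along $e$ are 2-gons.
If one edge of a 2-gon passes over at both ends, the other passes under at both ends, and conversely.
So a region with one non-alternating edge has only non-alternating edges.
By connectedness every edge of $D$ is then non-alternating, a contradiction.
\end{proof}

\end{document}
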